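\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\parskip\smallskipamount
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the growth of the one-dimensional\\ contact process in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bramson, Durrett and Schonmann showed that the contact process on $\Z$ with two randomly placed recovery rates can survive without growing linearly. We determine how it grows throughout the interior of its survival region. There is an exponent $\kappa>0$ such that, on survival, the rightmost infected site is at $t^{\min(\kappa,1)+o(1)}$. It has positive speed when $\kappa>1$, with fluctuations of size $t^{1/\kappa+o(1)}$ when $1<\kappa\leq 2$ and Gaussian fluctuations when $\kappa>2$. The proof constructs break points whose waiting times have tail exponent $\kappa$.
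\end{abstract}

\section{Introduction and main results}\label{S1}

The \textit{contact process in a random environment} with parameters $0<\delta<\Delta<\infty$ and $p\in[0,1]$ is defined in two steps. First, each site of $\Z$ is independently declared \textit{bad} with probability $p$ and \textit{good} otherwise. The outcome $\omega$ is called the environment. Given $\omega$, the set $\xi_t\subset\Z$ of infected sites is the Markov process in which a site $x$ changes its state as follows:
\[
\begin{array}{ll}
\mbox{healthy}\rightarrow\mbox{infected} & \mbox{ at rate } |\xi_t\cap\{x-1,x+1\}|,\\
\mbox{infected}\rightarrow\mbox{healthy} & \mbox{ at rate $\delta$ if $x$ is good and $\Delta$ if $x$ is bad.}
\end{array}
\]
We always take $\xi_0=\{0\}$ and put $r_t=\sup\xi_t$. The law of the environment is denoted by $\Q$, the law of the process in the environment $\omega$ by $\pr^\omega$, and their joint law by $\pr$. The event that $\xi_t\neq\emptyset$ for all $t$ is written $\{\xi\mbox{ survives}\}$. Its probability is nonincreasing in $p$, and we set
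\[
p_c=p_c(\delta,\Delta)=\sup\{p:\pr(\xi\mbox{ survives})>0\},\qquad \sup\emptyset=0 .
\]

Let $\delta_c$ be the critical recovery rate of the homogeneous contact process, see Liggett \cite{L}. The interesting case is $\delta<\delta_c<\Delta$. Long runs of good sites then store the infection, while long runs of bad sites hold it up. Crossing a run of $m$ bad sites takes a time of about $e^{\gamma m}$, for a constant $\gamma=\gamma(\Delta)>0$.

The model is due to Bramson, Durrett and Schonmann \cite{BDS}. They proved that for any $p<1$ and $\Delta<\infty$ the process survives if $\delta$ is small enough. They also found the rate of growth in the degenerate case $\delta=0$, in which good sites never recover and the bad runs are crossed one at a time: the exponent of $t$ is the smaller of $1$ and $\log(1/p)/\gamma$. For $\delta>0$ this is an upper bound, and so there is an \textit{intermediate phase}, with survival but without linear growth. This leaves the problem of how the process actually grows when $\delta>0$. One expects regimes like those found by Kesten, Kozlov and Spitzer \cite{KKS} for random walk in a random environment.

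Further conditions for survival or extinction were given by Liggett \cite{L92}, Klein \cite{Kl}, and Newman and Volchan \cite{NV}. Garet and Marchand \cite{GM} proved a shape theorem for environments in which all the rates are supercritical, so that there are no obstacles. In the homogeneous case the strong law for $r_t$ is due to Durrett \cite{D80} and the central limit theorem to Galves and Presutti \cite{GP}. When $0<\delta<\delta_c<\Delta$, we know of no earlier proof that a growth exponent exists, or even that $r_t$ grows like a positive power of $t$ for every $p<p_c$.

The following theorem answers the question under the sole assumption $p<p_c$, which holds at every interior point of the survival region. Convergence in distribution is denoted by $\overset{w}{\rightarrow}$.

\begin{thm}\label{main}
Let $0<\delta<\Delta<\infty$ and $0<p<p_c(\delta,\Delta)$. There are constants $\kappa\in(0,\infty]$ and $\alpha\in[0,\infty)$ such that, under $\pr(\,\cdot\mid\xi\mbox{\textup{ survives}})$,

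(i) $\displaystyle \frac{\log r_t}{\log t}\rightarrow\min(\kappa,1)$ almost surely;

(ii) $\displaystyle \frac{r_t}{t}\rightarrow\alpha$ almost surely, where $\alpha>0$ if $\kappa>1$ and $\alpha=0$ if $\kappa<1$;

(iii) if $\kappa>2$, then $\displaystyle \frac{r_t-\alpha t}{\sqrt t}\overset{w}{\rightarrow}N(0,\sigma^2)$ for some $\sigma^2>0$;

(iv) if $1<\kappa\leq2$, then $\displaystyle \frac{\log|r_t-\alpha t|}{\log t}\rightarrow\frac1\kappa$ in probability.
\end{thm}

The exponent is identified in Proposition \ref{kappa}. Our second theorem shows that all the regimes occur.

\begin{thm}\label{second}
Suppose in addition that $\Delta>\delta_c$. Then

(i) $\kappa\leq\log(1/p)/\gamma$, and $\kappa\rightarrow\log(1/p)/\gamma$ as $\delta\downarrow0$ with $p\in(0,1)$ and $\Delta$ fixed;

(ii) $\kappa/\log(1/p)$ is nonincreasing in $p\in(0,p_c)$. In particular $\kappa$ is strictly decreasing in $p$ and tends to infinity as $p\downarrow0$.
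\end{thm}

We do not treat $p=p_c$, we do not decide whether $\alpha>0$ when $\kappa=1$, and for $\kappa\leq2$ we obtain exponents but not limit distributions.

The proof rests on the \textit{break points} of Kuczek \cite{K}, in the form given to them by Tzioufas \cite{T} for the three state contact process. When a site is infected for the first time, one restarts the process from that site alone. If the restarted process survives, it carries the right edge from then on. We confine the restarted process to the right of its starting site, so that it sees a fresh environment, as in the regeneration argument of Sznitman and Zerner \cite{SZ}. Other recent uses of regeneration, for homogeneous variants of the contact process, are in \cite{AV} and \cite{MSTV}.

In \cite{T} the break points are controlled by comparison with supercritical oriented percolation. Such a comparison would imply linear growth, so it is not available here. We compare instead two times attached to an interval: how long it takes to cross it, and how long it can hold the infection. This is the point of view of the strong disorder renormalization used in physics \cite{HIV}. An argument with seeds, after Bezuidenhout and Grimmett \cite{BG}, shows that if the process survives then on every large scale the second time is much the larger with positive probability. The sharp threshold theorem of Friedgut and Kalai \cite{FK}, applied to the environment, brings this probability polynomially close to one. A submultiplicative inequality for crossing times then yields both the existence and the positivity of $\kappa$.

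Section \ref{S2} contains the graphical construction and the elementary facts about the two times. The tail estimates are proved in Section \ref{S3}. In Section \ref{S4} we construct the break points and prove the two theorems.

\section{Preliminaries}\label{S2}

\subsection{The graphical construction}

To each site $x$ attach independent Poisson processes on $[0,\infty)$: \textit{arrows} from $x$ to $x-1$ and from $x$ to $x+1$, each at rate $1$, \textit{recovery marks} at rate $\delta$, and further marks at rate $\Delta-\delta$ which count as recovery marks only if $x$ is bad. These processes, together with the type of $x$, form \textit{column} $x$. Under $\pr$ the columns are i.i.d.

A \textit{path} moves forward in time, may jump along arrows, and does not pass through recovery marks. Then $\xi_t$ is the set of $y$ such that there is a path from $(0,0)$ to $(y,t)$. A process \textit{restricted} to an interval is obtained by using only the paths that stay in that interval.

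\begin{defn}
Let $\xi^{[k,s]}_t$, $t\geq s$, be the process started from $\{k\}$ at time $s$ and restricted to $[k,\infty)$. We write $\xi^+=\xi^{[0,0]}$, and we let $R$ be the supremum of the sites ever infected by $\xi^+$.
\end{defn}

\subsection{Monotonicity, coupling results}

The existence of a path is preserved by adding arrows, by removing marks and by making sites good. By the Harris--FKG inequality, events with this property are positively correlated under $\pr$, and so are their complements.

Jumps have size one, and distinct arrows have distinct times. Hence two paths that exchange their order during a time interval must meet, and at a meeting we may pass from one to the other. We use this constantly. A first consequence is the usual coupling of right edges, see \cite{D80} and \cite{T}.

\begin{lem}\label{coupling}
Let $\zeta$ be $\xi$ or one of the processes $\xi^{[j,s']}$, and suppose that $\sup\zeta_s=k$. Then for all $t\geq s$ we have $\xi_t^{[k,s]}\subset\zeta_t$, and $\sup\xi_t^{[k,s]}=\sup\zeta_t$ if $\xi_t^{[k,s]}\neq\emptyset$.
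\end{lem}

\begin{proof}
The inclusion is clear. Take a path in $[k,\infty)$ from $(k,s)$ to time $t$, and a path from $\zeta_s$ to $(\sup\zeta_t,t)$. The second starts weakly to the left of the first and ends weakly to its right, so they meet. Follow the first up to their last meeting and the second afterwards. The resulting path stays in $[k,\infty)$.
\end{proof}

\subsection{Crossing times and holding times}

Let $I=[a,b]$ be an interval of $\Z$ with $a<b$. A \textit{horizontal crossing} of $I$ during a time interval is a path in $I$ from $a$ to $b$ that starts and ends within that time interval. A \textit{vertical crossing} is a path in $I$ that lasts for the whole time interval. Let $H(I,t)$ and $V(I,t)$ be the events that such crossings exist during $[0,t]$. Reversing time and the arrows preserves $\pr^\omega$, so a crossing from $b$ to $a$ during $[0,t]$ has the same $\pr^\omega$-probability as $H(I,t)$.

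\begin{defn}
The \textit{crossing time} and the \textit{holding time} of $I$ are
\[
h(I)=\min\{t:\pr^\omega(H(I,t))\geq\tfrac12\},\qquad v(I)=\max\{t:\pr^\omega(V(I,t))\geq\tfrac12\}.
\]
For real $n\geq2$ we write $h_n$ and $v_n$ for their values at $I=[1,\lfloor n\rfloor]$.
\end{defn}

Both are functions of the environment, and both increase with $I$. Making a site good can only lower $h$ and raise $v$. Moreover $h(I)$ depends only on the sites strictly between $a$ and $b$. A horizontal crossing needs an arrow from $a$ to $a+1$, so $h(I)\geq\log2$, with equality if $b=a+1$. In a unit of time, with probability at least $e^{-Cn}$ every site of $[1,n]$ has a recovery mark and no arrow, so $v_n\leq e^{C'n}$. Here and below $C,C'$ are finite constants whose values may change.

Disjoint time intervals are independent under $\pr^\omega$. Hence, for integers $k\geq1$,
\begin{align}
h(I)\leq t\quad&\Longrightarrow\quad \pr^\omega(H(I,kt)^c)\leq2^{-k},\label{hk}\\
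v(I)\geq kt\quad&\Longrightarrow\quad \pr^\omega(V(I,t)^c)\leq1/k.\label{vk}
\end{align}
For the second, note that $\frac12\leq\pr^\omega(V(I,kt))\leq\pr^\omega(V(I,t))^k$.

\begin{lem}\label{submult}
Let $T_1,T_2\geq1$.

(a) If $a\leq b<c$, $h([a,b+1])\leq T_1$ and $h([b,c])\leq T_2$, then $h([a,c])\leq8T_1T_2$.

(b) There is $C_0\geq1$, depending only on $\Delta$, such that for all $n\geq2$,
\[
\Q(h_n>C_0T_1T_2)\leq\Q(h_n>T_1)\,\Q(h_n>T_2).
\]
In particular $\Q(h_n>(C_0T)^k)\leq\Q(h_n>T)^k$ for $T\geq1$ and integers $k\geq1$.
\end{lem}

\begin{proof}
(a) Crossings in the two directions are equally likely, so we may assume $T_2\leq T_1$. Let $q$ be the $\pr^\omega$-probability that a path from $(b+1,0)$ reaches $c$ by time $T_2$. A crossing of $[b,c]$ during $[0,T_2]$ contains an arrow from $b$ to $b+1$ followed by such a path. The expected number of these arrows is $T_2q$, so $q\geq1/(2T_2)$. Apply the strong Markov property when a crossing of $[a,b+1]$ is first completed. This gives $\pr^\omega(H([a,c],2T_1))\geq1/(4T_2)$. Finally, $\lceil3T_2\rceil\leq4T_2$ independent attempts all fail with probability at most $e^{-3/4}<\frac12$.

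(b) Let $C\geq1$ be a bound for $h$ on intervals of three sites, and let $C_0=64C$. We may take $n$ to be an integer. Suppose that $h_n>C_0T_1T_2$, and let $m\in[3,n]$ be the least integer with $h_m>T_1$. Part (a), applied to $[1,m-1]$ and $[m-2,m]$, gives $h_m\leq8CT_1$. A second application shows that $h([m-1,n])>T_2$. The event $\{m=j\}$ depends only on the sites below $j$. The event $\{h([j-1,n])>T_2\}$ depends only on the sites from $j$ on, and has probability at most $\Q(h_n>T_2)$. Summing over $j$ completes the proof.
\end{proof}

The next lemma joins crossings in the way familiar from planar oriented percolation \cite{D84}.

\begin{lem}\label{glue}
Let $I$ be the union of $m\geq2$ consecutive disjoint intervals $I_1,\dots,I_m$. Suppose that $h(I_j\cup I_{j+1})\leq T$ for $j<m$ and $v(I_j)\geq\rho T$ for $j\leq m$.

(a) If $\rho\geq4m^3$, then $h(I)\leq m^2T$.

(b) There is an absolute integer $\rho_0\geq256$ such that, if $m=2$ and $\rho\geq\rho_0$, then $v(I)\geq16\rho^{3/2}T$.
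\end{lem}

\begin{proof}
(a) For each $j<m$ require a horizontal crossing of $I_j\cup I_{j+1}$ during $[(j-1)mT,jmT]$. For each $j\leq m$ require a vertical crossing of $I_j$ during $[0,m^2T]$. By (\ref{hk}) and (\ref{vk}), the probability that one of these is missing is at most $(m-1)2^{-m}+m/(4m)\leq\frac12$. The $j$th horizontal crossing meets the vertical crossing of $I_{j+1}$, which later meets the next horizontal crossing. So together they contain a horizontal crossing of $I$.

(b) Let $k=\lceil3\log_2\rho\rceil$. For each integer $0\leq i\leq16\rho^{3/2}$ require crossings of $I$ in both horizontal directions during $[ikT,(i+1)kT]$, and a vertical crossing $\pi_i$ of $I$ during $[ikT,(i+2)kT]$. The latter is missing only if neither $I_1$ nor $I_2$ is crossed vertically, and these two events are independent. For large $\rho$, the probability that some requirement fails is therefore at most
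\[
(16\rho^{3/2}+1)\big(2\rho^{-3}+(4k/\rho)^2\big)\leq\tfrac12 .
\]
If none fails, consider $\pi_i$ and $\pi_{i+1}$ on their common time interval. Either they meet, or one stays to the left of the other. In the second case one of the two horizontal crossings meets first $\pi_i$ and then $\pi_{i+1}$. We thus obtain a path in $I$ from time $0$ to time $16\rho^{3/2}T$.
\end{proof}

\section{Tail estimates}\label{S3}

The results of this section that are needed for the break points are Propositions \ref{kappa} and \ref{range}. Throughout we fix $p<p_0<p_c$. A subscript $0$, as in $\pr_0$ and $\Q_0$, indicates that the density of bad sites is $p_0$.

Given integers $\ell\geq1$ and $n>2\ell$, define the \textit{seeds} $A_j=[jn-\ell,jn+\ell]$. Start the process from $A_j$ and restrict it to $[(j-1)n-\ell,(j+1)n+\ell]$. Let $\chi_j^\pm\in(0,\infty]$ be the first time at which it contains $A_{j\pm1}$.

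\begin{lem}\label{seed}
$\displaystyle\lim_{\ell\to\infty}\limsup_{n\to\infty}\pr_0(\chi_0^+=\infty)=0$.
\end{lem}

\begin{proof}
Let $D_\ell$ be the event that the unrestricted process started from $A_0$ dies out. By ergodicity of the columns, almost surely some $(x,0)$ is the start of an infinite path. Hence $\pr_0(D_\ell)\to0$.

Let $J=[-n-\ell,n+\ell]$. The process restricted to $J$ dies out almost surely. Let $\Lambda$ be the sum, over the two endpoints of $J$, of the total time for which it infects them. Given the restricted process, with probability $e^{-\Lambda}$ no arrow leaves $J$ from an infected endpoint, and then the two processes coincide. Hence $\pr_0(\Lambda=0)\leq\pr_0(D_\ell)$ and, for fixed $M$,
\[
\pr_0(0<\Lambda\leq2M)\leq e^{2M}\,\pr_0(D_\ell,\mbox{ an endpoint of $J$ is infected})\longrightarrow0
\]
as $n\to\infty$. If $\Lambda>2M$, there are $M$ successive stopping times, at least one unit apart, at which an endpoint is infected. After each of them, the seed containing that endpoint becomes fully infected within a unit of time with conditional probability at least some $q_\ell>0$. So $\pr_0(\Lambda>2M,\ \chi_0^+=\chi_0^-=\infty)\leq(1-q_\ell)^M$.

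Letting $n\to\infty$ and then $M\to\infty$ gives $\limsup_n\pr_0(\chi_0^+=\chi_0^-=\infty)\leq\pr_0(D_\ell)$. By FKG and reflection symmetry, $\pr_0(\chi_0^+=\infty)^2\leq\pr_0(\chi_0^+=\chi_0^-=\infty)$.
\end{proof}

\begin{lem}\label{positive}
For every integer $k\geq1$ and all large $n$ there is $t=t(k,n)$ such that
\[
\Q_0(h_{kn}\leq t)\geq\frac12\qquad\mbox{and}\qquad\Q_0(v_{4n}\geq kt)\geq\frac1{16(k+1)} .
\]
\end{lem}

\begin{proof}
Let $\eta=1/(4(k+1))$, and let $0<\varepsilon\leq\eta/8$ be small in terms of $k$. By Lemma \ref{seed} we can fix $\ell$ so that $\pr_0(\chi_0^+=\infty)\leq\varepsilon^2$ for all large $n$. The law of $\chi_0^+$ has no finite atoms, so there is $t_0$ with $\pr_0(\chi_0^+>t_0)=\eta$. We take $t=(k+1)t_0$.

The sum $\sum_{j=0}^k\pr^\omega(\chi_j^+>t_0)$ has mean $\frac14$, so it is at most $\frac12$ with $\Q_0$-probability at least $\frac12$. In such an environment, pass from $A_0$ to $A_1$, restart from $A_1$ and pass to $A_2$, and so on up to $A_{k+1}$. By the strong Markov property, with $\pr^\omega$-probability at least $\frac12$ every step takes time at most $t_0$. Hence $h([n,(k+1)n])\leq t$, which proves the first bound.

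Next, with $\Q_0$-probability at least $\eta/2-2\varepsilon\geq\eta/4$ we have both
\[
\pr^\omega(\chi_0^+>t_0)\geq\eta/2\qquad\mbox{and}\qquad\pr^\omega(\chi_0^+=\infty)+\pr^\omega(\chi_1^-=\infty)\leq\varepsilon .
\]
In such an environment, make $\lfloor1/(4\varepsilon)\rfloor$ successive round trips from $A_0$ to $A_1$ and back. Their durations may be realized as i.i.d.\ variables in $(0,\infty]$. With probability at least $\frac34$ all are finite. If $\varepsilon$ is small enough, then with probability at least $\frac34$ more than $k(k+1)$ of them exceed $t_0$. When both happen, some path stays in $[-n-\ell,2n+\ell]$ from time $0$ to time $kt$. This interval has at most $4n$ sites, which proves the second bound.
\end{proof}

We now pass from $p_0$ to $p$. Theorem 2.1 of Friedgut and Kalai \cite{FK} concerns an increasing event in $\{0,1\}^N$ that is invariant under a transitive group of permutations. It states that if the probability of the event exceeds $\varepsilon$, then it exceeds $1-\varepsilon$ once the density is raised by $C\log(1/2\varepsilon)/\log N$, where $C$ is absolute. Consequently there is $\beta\in(0,1)$, depending only on $p_0-p$, with the following property. If a set $\mathcal A$ of environments on the cycle $\Z/N\Z$ is invariant under rotations and is preserved by making sites good, then
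\begin{equation}\label{FK}
\Q_0(\mathcal A)>N^{-3\beta}\quad\Longrightarrow\quad\Q(\mathcal A)\geq1-N^{-3\beta}.
\end{equation}
The device of wrapping a crossing event around in order to apply this theorem is taken from Bollob\'as and Riordan \cite{BR}. Define
\[
u_n=\max\{t:\Q(v_n<t)\leq n^{-\beta}\}.
\]
It is important that $\beta$ and $u_n$ do not depend on the integer $k$ in the next lemma.

\begin{lem}\label{sharp}
For every integer $k\geq1$ and all large $n$, $\ \Q(h_{kn}>u_n/k)\leq n^{-\beta}$.
\end{lem}

\begin{proof}
Let $n'=\lfloor n/8\rfloor$. Lemma \ref{positive}, applied with $32k$ and $n'$, gives $t$ such that $\Q_0(h_{2kn}\leq t)\geq\frac12$ and $\Q_0(v_{4n'}\geq kt)$ is bounded below uniformly in $n$. Cutting a cycle of $2m$ sites at either of two opposite edges produces two intervals of $2m$ sites, and every arc of $m$ sites is a subinterval of one of them.

On the cycle of $2kn$ sites, let $\mathcal A$ be the event that every arc of $kn$ sites has $h\leq t$. It holds if both cut intervals have $h\leq t$, so $\Q_0(\mathcal A)\geq\frac14$ by FKG. By (\ref{FK}), $\Q(h_{kn}>t)\leq n^{-\beta}$.

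On the cycle of $8n'$ sites, let $\mathcal A'$ be the event that some arc of $4n'$ sites has $v\geq kt$. Its $\Q_0$-probability is bounded below, and it fails if both cut intervals have $v<kt$. By FKG and (\ref{FK}), $\Q(v_{8n'}<kt)^2\leq(8n')^{-3\beta}$. For large $n$ it follows that $\Q(v_n<kt)\leq n^{-\beta}$, that is, $t\leq u_n/k$.
\end{proof}

\begin{lem}\label{wells}
There is $c\in(0,1)$ such that $\Q(v_N<\exp(N^c))\leq\exp(-N^c)$ for all large $N$. In particular $\exp(n^c)\leq u_n\leq\exp(Cn)$ for all large $n$.
\end{lem}

\begin{proof}
Let $T=u_n/\rho_0$, and let $i$ be the largest integer with $2^i\leq n^\beta/4$. Take $2^i$ consecutive blocks of $n$ sites. By Lemma \ref{sharp}, with probability at least $\frac12$ every block has $v\geq\rho_0T$ and the union of any two adjacent blocks has $h\leq T$. In particular $T\geq\log2$.

On this event merge the blocks in pairs. By Lemma \ref{glue}(a) with $m=4$ and by Lemma \ref{glue}(b), the new blocks satisfy the same conditions with $(16T,\rho_0^{3/2})$ in place of $(T,\rho_0)$. After $i$ such steps we find that the whole interval has $v\geq\rho_0^{(3/2)^i}T\geq\exp(2^{i/2})$. Hence $\Q(v_{n^2}\geq\exp(n^{\beta/3}))\geq\frac12$ for large $n$.

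Finally, let $n=\lfloor N^{1/3}\rfloor$. An interval of $N$ sites contains $n$ disjoint intervals of $n^2$ sites, so $\Q(v_N<\exp(n^{\beta/3}))\leq2^{-n}$. We may take $c=\beta/10$.
\end{proof}

Put $a_0=3/c$. When $\kappa=\infty$, the expression $t^{-\kappa+o(1)}$ stands for a quantity that decays faster than every power of $t$.

\begin{prop}\label{kappa}
There is $\kappa\in(0,\infty]$ such that, for every $a\geq a_0$,
\begin{equation}\label{kappadef}
\lim_{s\to\infty}-\frac1s\log\Q(h_{s^a}>e^s)=\kappa .
\end{equation}
Moreover, if $n=n(t)$ satisfies $(\log t)^{a_0}\leq n\leq(\log t)^a$ for some fixed $a$, then
\begin{equation}\label{annealed}
\pr\big(H([0,n],t)^c\big)=t^{-\kappa+o(1)}\qquad\mbox{as }t\to\infty.
\end{equation}
\end{prop}

\begin{proof}
Let $N\geq2n$ be integers. Cover $[1,N]$ by at most $N$ consecutive blocks of $n$ sites. Lemma \ref{glue}(a) gives
\begin{equation}\label{local}
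\Q(h_N>N^2T)\leq N\big(\Q(h_{2n}>T)+\Q(v_n<4N^3T)\big).
\end{equation}
Define
\[
f(s)=\Q(h_{s^{a_0}}>e^s),\qquad\kappa=\liminf_{s\to\infty}-\frac1s\log f(s).
\]
Fix $b\geq a_0$, and take $n=\lfloor s^{a_0}/2\rfloor$, $N=\lfloor s^b\rfloor$ and $T=e^s$ in (\ref{local}). For large $s$ we have $n^c\geq s^2$, so Lemma \ref{wells} yields
\begin{equation}\label{window}
\Q(h_{s^b}>s^{2b}e^s)\leq s^b\big(f(s)+e^{-s^2}\big).
\end{equation}

\textit{Step 1: existence of the limit.} We claim that there are constants $s_0$ and $C_1$ such that, for $x>0$ and $s\geq\max(s_0,x)$,
\begin{equation}\label{finite}
f(s)\leq e^{-xs}\quad\Longrightarrow\quad\kappa\geq x-C_1(1+x)\frac{\log s}{s}.
\end{equation}
Let $b=4a_0$, let $s'\in[s^2,s^4]$, and put $k=\lfloor s'/(s+2b\log s+\log C_0)\rfloor$. By Lemma \ref{submult}(b) and (\ref{window}),
\[
f(s')\leq\Q\big(h_{s^b}>(C_0s^{2b}e^s)^k\big)\leq\big(2s^be^{-xs}\big)^k .
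\]
Since $(1-Cs^{-1}\log s)\,s'/s\leq k\leq s'/s$, we get $f(s')\leq e^{-x's'}$ with $x'=x-C'(1+x)s^{-1}\log s$. This step can be repeated as long as the exponent stays positive, and otherwise the bound is trivial. Every number above $s^2$ is the last term of a finite sequence $s=s_1,s_2,\dots$ with $s_{i+1}\in[s_i^2,s_i^4]$. Along such a sequence $\sum_is_i^{-1}\log s_i\leq2s^{-1}\log s$. This proves (\ref{finite}).

If $0<x<\limsup_s(-s^{-1}\log f(s))$, then (\ref{finite}) applies for arbitrarily large $s$ and gives $\kappa\geq x$. Thus (\ref{kappadef}) holds for $a=a_0$. For $a>a_0$ the probability in (\ref{kappadef}) is at least $f(s)$. The matching upper bound is (\ref{window}) with $b=a+1$ and with $s-2b\log s$ in place of $s$.

\textit{Step 2: positivity.} By (\ref{finite}) with $x=3C_1s^{-1}\log s$, it is enough to find arbitrarily large $s$ with $f(s)\leq s^{-3C_1}$. Fix integers $j$ and $m$ with $j\beta>2a_0+6C_1+1$ and $m^c>3j$. There are infinitely many $n$ such that
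\begin{equation}\label{doubling}
u_{mn}\geq u_n^{3j}.
\end{equation}
Indeed, otherwise $\log u_{m^in}\leq(3j)^i\log u_n$ for some large $n$ and all $i$, which contradicts the bound $\log u_{m^in}\geq m^{ic}$ of Lemma \ref{wells}.

Take a large $n$ satisfying (\ref{doubling}), and set
\[
s=2j\log u_n,\qquad N=\lfloor s^{a_0}\rfloor,\qquad T=(C_0u_n)^j .
\]
By Lemma \ref{wells}, $n^c\leq s\leq n^2$, and so $n^3\leq N\leq n^{2a_0}$. As $u_n\geq\exp(n^c)$, we have $N^2T\leq u_n^{2j}=e^s$ and $4N^3T\leq u_n^{3j}\leq u_{mn}$. By Lemmas \ref{submult}(b) and \ref{sharp},
\[
\Q(h_{2jmn}>T)\leq\Q(h_{2jmn}>u_n)^j\leq n^{-j\beta}.
\]
An interval of $jmn$ sites contains $j$ disjoint intervals of $mn$ sites, so also $\Q(v_{jmn}<u_{mn})\leq n^{-j\beta}$. Now (\ref{local}), with blocks of $jmn$ sites, gives
\[
f(s)\leq2n^{2a_0-j\beta}\leq n^{-6C_1}\leq s^{-3C_1}.
\]

\textit{Step 3: proof of (\ref{annealed}).} By the definition of $h$ and by (\ref{hk}),
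\[
\tfrac12\,\Q(h_{n+1}>t)\leq\pr\big(H([0,n],t)^c\big)\leq\Q(h_{n+1}>t/k)+2^{-k}.
\]
Take $k=\lceil(\log t)^2\rceil$ and apply (\ref{kappadef}), with exponent $a_0$ on the left and $a+1$ on the right.
\end{proof}

\begin{prop}\label{range}
We have $\theta:=\pr(\xi^+\mbox{\textup{ survives}})>0$ and, for all large $n$,
\begin{equation}\label{rangebound}
\pr(R\geq n,\ \xi^+\mbox{\textup{ dies out}})\leq\exp(-n^{c/4}).
\end{equation}
Moreover, almost surely each of $\xi$ and $\xi^+$ either dies out or infects every positive site.
\end{prop}

\begin{proof}
Let $t_n=\exp(n^{c/2})$, so that $2t_n\leq t_{2n}$ for large $n$. Let $E_n$ be the event that the following crossings exist:

(a) a horizontal crossing of $[-2n,2n]$ during $[0,t_n]$;

(b) vertical crossings $\pi_n$ of $[n,2n]$ and $\pi_n'$ of $[-2n,-n]$ during $[0,2t_n]$;

(c) a horizontal crossing of $[-2n,4n]$ during $[t_n,2t_n]$.

\noindent For large $n$ we have $\pr(E_n^c)\leq\exp(-n^{c/3})$. For (a) and (c) this follows from (\ref{annealed}), since $\kappa>0$ and $6n\leq(\log t_n)^{a_0}$. For (b) it follows from Lemma \ref{wells} and (\ref{vk}).

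On $E_n$, if $\xi$ or $\xi^+$ is alive at time $t_n$, then it has infected $2n$ or $-2n$ by that time. Indeed, a path from $(0,0)$ that stays in $(-2n,2n)$ up to time $t_n$ meets the crossing (a). After their last meeting the crossing stays to the right of the path and leads to $2n$.

Suppose that $E_n$ occurs and $\xi$ survives. If $\xi$ infects $-2n$ by time $t_n$, then it has reached $\pi_n'$ by that time. The path $\pi'_n$ later meets the crossing (c), which leads to $2n$. So in all cases $\xi$ infects $2n$, and the same holds for $\xi^+$. Letting $n\to\infty$ proves the last assertion.

Now suppose that $R\geq2n$ and that $G_n=\bigcap_{i\geq0}E_{2^in}$ occurs. Then $\xi^+$ infects $2n$ by time $t_n$, whether or not it is still alive at that time. So it reaches $\pi_n$ by time $t_n$. After its last meeting with $\pi_n$, the crossing (c) stays in $[n,\infty)$ and meets $\pi_{2n}$, at a time not exceeding $2t_n\leq t_{2n}$. By induction $\xi^+$ reaches $\pi_{2^in}$ for every $i$, and so it survives. The left side of (\ref{rangebound}) is thus at most $\pr(G_{\lfloor n/2\rfloor}^c)$, which gives the bound. Finally, $\theta\geq\pr(R\geq2n)\,\pr(G_n)>0$ for large $n$, by FKG.
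\end{proof}

\section{Main Results}\label{S4}

We write $\pr^+$ for $\pr(\,\cdot\mid\xi^+\mbox{ survives})$ and $\E^+$ for the corresponding expectation. The next theorem is proved in Subsection \ref{S41}. Theorems \ref{main} and \ref{second} are proved in the two subsections after it.

\begin{thm}\label{regen}
Let $0<p<p_c$. Conditionally on $\{\xi\mbox{\textup{ survives}}\}$, there are random sites $K_1<K_2<\cdots$, first infected at times $\tau_{K_1}<\tau_{K_2}<\cdots$, such that
\begin{equation}\label{sandwich}
K_n\leq r_t<K_{n+1}\qquad\mbox{for }\tau_{K_n}\leq t<\tau_{K_{n+1}},
\end{equation}
and such that the pairs $(X_n,\Psi_n)=(K_n-K_{n-1},\tau_{K_n}-\tau_{K_{n-1}})$, $n\geq2$, are i.i.d. Their common law is the $\pr^+$-law of a pair $(X,\Psi)$ that satisfies
\begin{equation}\label{tails}
\pr^+(X>n)\leq\exp(-n^{c/9})\mbox{ for large }n,\qquad\pr^+(\Psi>t)=t^{-\kappa+o(1)} .
\end{equation}
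\end{thm}

\subsection{Break points}\label{S41}

\begin{defn}
Let $\zeta$ be either $\xi$ or $\xi^+$, and let $\tau_k=\inf\{t:k\in\zeta_t\}$. A site $k\geq1$ is a \textit{break point} of $\zeta$ if $\tau_k<\infty$ and $\xi^{[k,\tau_k]}$ survives. We call this event $B_k$, and we list the break points as $K_1<K_2<\cdots$, with $K_0=\tau_0=0$. The pair $(X,\Psi)$ is $(K_1,\tau_{K_1})$ for $\zeta=\xi^+$.
\end{defn}

With this definition (\ref{sandwich}) follows from Lemma \ref{coupling}. The rest of Theorem \ref{regen} is contained in the three propositions below.

Let $\mathcal G_k$ be the sigma algebra generated by the columns $x<k$. Note that $\tau_k$ is $\mathcal G_k$-measurable. On $\{\tau_k<\infty\}$, let $W_k$ consist of the columns $x\geq k$ after time $\tau_k$, translated so that $(k,\tau_k)$ becomes $(0,0)$. The columns are i.i.d.\ and their law is invariant under time shifts. Hence
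\begin{equation}\label{fresh}
\mbox{on $\{\tau_k<\infty\}$, the conditional law of $W_k$ given $\mathcal G_k$ is the law of $W_0$.}
\end{equation}
Up to translation, $\xi^{[k,\tau_k]}$ is the same function of $W_k$ as $\xi^+$ is of $W_0$.

\begin{prop}\label{space}
For all large $n$, $\ \pr(K_1>n\mid\zeta\mbox{\textup{ survives}})\leq\exp(-n^{c/9})$.
\end{prop}

\begin{proof}
We use the restart scheme of \cite{T}. Let $Y_1=1$. If $Y_i$ is defined and $\tau_{Y_i}<\infty$, the $i$th \textit{attempt} is the process $\xi^{[Y_i,\tau_{Y_i}]}$. If it dies out, let $Y_{i+1}$ be one more than the largest site it ever infects. Then $\{Y_i=k\}\in\mathcal G_k$. By (\ref{fresh}), each attempt that is made is, given the earlier ones, a translated copy of $\xi^+$.

Let $m=\lfloor\sqrt n\rfloor$. If $\tau_n<\infty$ and $K_1>n$, then every attempt with $Y_i\leq n$ is made and dies out. So either the first $m$ attempts are all made and die out, or one of them dies out after advancing by at least $m$. Therefore
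\[
\pr(\tau_n<\infty,\ K_1>n)\leq(1-\theta)^m+m\,\pr(R\geq m,\ \xi^+\mbox{ dies out}).
\]
The result follows from Proposition \ref{range}.
\end{proof}

\begin{prop}\label{iid}
Conditionally on the survival of $\zeta$, all the $K_n$ are finite and the pairs $(X_n,\Psi_n)$, $n\geq1$, are independent. For $n\geq2$ they have the $\pr^+$-law of $(X,\Psi)$.
\end{prop}

\begin{proof}
Let $j<k$. We claim that on $B_k$, the event $B_j$ occurs if and only if $\xi^{[j,\tau_j]}$ is alive at time $\tau_k$. Necessity is clear. If the process is alive at time $\tau_k$, then by Lemma \ref{coupling} its rightmost site is $k$. From then on it contains $\xi^{[k,\tau_k]}$, and so it survives.

The event that $\xi^{[j,\tau_j]}$ is alive at time $\tau_k<\infty$ belongs to $\mathcal G_k$. So if $F$ is an event determined by $(K_i,\tau_{K_i})_{i\leq n}$, then $F\cap\{K_n=k\}=F'\cap B_k$ for some $F'\in\mathcal G_k$ contained in $\{\tau_k<\infty\}$. By (\ref{fresh}),
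\[
\pr(F,\ K_n=k,\ W_k\in\cdot\,)=\pr(F')\,\theta\,\pr^+(W_0\in\cdot\,)=\pr(F,\ K_n=k)\,\pr^+(W_0\in\cdot\,).
\]
On $B_k$ the process $\zeta$ survives, and after time $\tau_k$ its right edge is that of $\xi^{[k,\tau_k]}$. Hence, on $\{K_n=k\}$, the pair $(X_{n+1},\Psi_{n+1})$ is the same function of $W_k$ as $(X,\Psi)$ is of $W_0$. Now sum over $k$ and use induction on $n$. Finiteness at each step comes from Proposition \ref{space}.
\end{proof}

\begin{prop}\label{time}
$\pr^+(\Psi>t)=t^{-\kappa+o(1)}$ as $t\to\infty$.
\end{prop}

\begin{proof}
Take $\zeta=\xi^+$ and $n=\lceil(\log t)^{18/c}\rceil$. Then (\ref{annealed}) applies, and the bounds in (\ref{rangebound}) and Proposition \ref{space} decay faster than every power of $t$.

An infinite path from $(0,0)$ in $[0,\infty)$ that has not visited $n$ by time $t$ meets every horizontal crossing of $[0,n]$ during $[0,t]$. So survival and $H([0,n],t)$ together imply $\tau_n\leq t$. This gives the upper bound
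\[
\pr^+(\Psi>t)\leq\pr^+(X>n)+\theta^{-1}\,\pr\big(H([0,n],t)^c\big)=t^{-\kappa+o(1)}.
\]

For the lower bound we may assume $\kappa<\infty$. If $\tau_n<\infty$ and $[n,2n]$ has no horizontal crossing during $[\tau_n,\tau_n+t]$, then $\tau_{2n}>t$. By (\ref{fresh}),
\[
\pr(\tau_{2n}>t,\ \xi^+\mbox{ survives})\geq\theta\,\pr\big(H([0,n],t)^c\big)-\pr(R\geq n,\ \xi^+\mbox{ dies out}),
\]
and the right side is $t^{-\kappa+o(1)}$. Under $\pr^+$ we have $\tau_{2n}\leq\Psi_1+\dots+\Psi_{2n}$, and each term has the law of $\Psi$. Hence $2n\,\pr^+(\Psi>t/(2n))\geq t^{-\kappa+o(1)}$. Since $n=t^{o(1)}$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S42}

We work conditionally on $\{\xi\mbox{ survives}\}$, in the setting of Theorem \ref{regen}. By (\ref{tails}), $X$ has all moments, while $\E^+\Psi^q$ is finite for $q<\kappa$ and infinite for $q>\kappa$. Define
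\[
\alpha=\E^+X/\E^+\Psi,\qquad\nu_t=\max\{n:\tau_{K_n}\leq t\}.
\]
We use the Marcinkiewicz--Zygmund law, see \cite{P}. It states that a sum of $n$ i.i.d.\ variables with finite moment of order $q\in(0,2)$, centred if $q\geq1$, is almost surely $o(n^{1/q})$.

\begin{proof}[proof of (i)]
We first show that, almost surely,
\begin{equation}\label{logtau}
\frac{\log\tau_{K_n}}{\log n}\longrightarrow\max(1,1/\kappa).
\end{equation}
For $\kappa>1$ this follows from the strong law. Let $\kappa\leq1$. For $q<\kappa$ we have $\tau_{K_n}=o(n^{1/q})$. For $q>\kappa$, the probability that $\Psi_2,\dots,\Psi_n$ are all at most $n^{1/q}$ is bounded by $\exp(-n^{1-\kappa/q+o(1)})$. This is summable, so $\tau_{K_n}>n^{1/q}$ for all large $n$, and (\ref{logtau}) follows.

Inverting (\ref{logtau}) gives $\log\nu_t/\log t\to\min(\kappa,1)$. By (\ref{sandwich}) and the strong law, $r_t/\nu_t\to\E^+X\in[1,\infty)$, which completes the proof.
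\end{proof}

\begin{proof}[proof of (ii)]
By the strong law, $\nu_t/t\to1/\E^+\Psi$, whether or not this mean is finite. Hence $r_t/t\to\alpha$. The mean is finite if $\kappa>1$ and infinite if $\kappa<1$.
\end{proof}

From now on $\kappa>1$. The variable $Z=X-\alpha\Psi$ is centred. Let $S_n=\sum_{i=2}^n(X_i-\alpha\Psi_i)$. By (\ref{sandwich}), for $t\geq\tau_{K_1}$,
\begin{equation}\label{error}
|r_t-\alpha t-S_{\nu_t}|\leq K_1+\alpha\tau_{K_1}+X_{\nu_t+1}+\alpha\Psi_{\nu_t+1}.
\end{equation}
The right side is tight, because the cycle that covers time $t$ in a renewal process with finite mean is tight.

\begin{proof}[proof of (iii)]
For $\kappa>2$ we have $\E^+Z^2<\infty$. Also $\E^+Z^2>0$: the variable $X$ is an integer, whereas $\Psi$ is the time of an arrow and so has no atoms. Since $\nu_t/t\to1/\E^+\Psi$, Anscombe's theorem gives $S_{\nu_t}/\sqrt t\overset{w}{\rightarrow}N(0,\sigma^2)$ with $\sigma^2=\E^+Z^2/\E^+\Psi$. The result follows from (\ref{error}).
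\end{proof}

\begin{proof}[proof of (iv)]
Choose $1<q<\kappa<q'<q^2$. Both $q$ and $q'$ can be taken arbitrarily close to $\kappa$. Almost surely $S_{\nu_t}=o(t^{1/q})$. In view of (\ref{error}), it remains to show that $|S_{\nu_t}|>t^{1/q'}$ with probability tending to one.

Let $n=\lfloor t/\E^+\Psi\rfloor$. The Marcinkiewicz--Zygmund law for the $\Psi_i$ gives $\nu_t-n=o(t^{1/q})$. The same law shows that $\max\{|S_i-S_n|:|i-n|\leq t^{1/q}\}$ is $o(t^{1/q^2})$ in probability. As $q'<q^2$, it is enough to show that $|S_n|>L:=2t^{1/q'}$ with probability tending to one.

By the Kolmogorov--Rogozin inequality, see \cite{P}, the probability that $|S_n|\leq L$ is at most
\[
C\Big((n-1)\inf_y\pr^+(|Z-y|>L)\Big)^{-1/2}.
\]
The infimum is at least the smaller of $\pr^+(|Z|>3L)$ and $\pr^+(|Z|\leq L)$. By (\ref{tails}) this is $L^{-\kappa+o(1)}$. Since $\kappa<q'$, the bound tends to zero.
\end{proof}

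\subsection{Proof of Theorem \ref{second}}

Let $h^*_m$ be the crossing time of an interval with $m$ interior sites, all bad. By Lemma \ref{submult}(a) the sequence $\log(8\max(1,h_m^*))$ is subadditive, so
\[
\gamma=\gamma(\Delta):=\lim_{m\to\infty}\frac1m\log h_m^*
\]
exists and is finite. For $\Delta>\delta_c$, the probability that the homogeneous process started from one site travels a distance $m$ decays exponentially in $m$, see Section VI.3 of \cite{L}. Counting arrows as in the proof of Lemma \ref{submult}(a) shows that this probability is at least $1/(2h_m^*)$. Hence $\gamma>0$.

\begin{proof}[proof of (i)]
Fix $\varepsilon\in(0,\frac12)$, and let $f$ be as in the proof of Proposition \ref{kappa}. For $m=\lceil(1+\varepsilon)s/\gamma\rceil$ and large $s$ we have $h_m^*>e^s$, so $f(s)\geq p^m$. This gives $\kappa\leq\log(1/p)/\gamma$.

By the survival theorem of \cite{BDS} quoted in Section \ref{S1}, there is $\delta_0>0$ with $p<p_c(\delta_0,\Delta)$. The proof of (\ref{finite}) used only Lemmas \ref{submult} and \ref{glue} and the first bound of Lemma \ref{wells}. That bound remains true when $\delta$ is lowered. So (\ref{finite}) holds with the same $a_0$, $s_0$ and $C_1$ for all $\delta\in(0,\delta_0]$.

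Fix a large $s$, and let $N=\lfloor s^{a_0}\rfloor$ and $m=\lfloor(1-\varepsilon)s/\gamma\rfloor$. Suppose that $[1,N]$ contains no run of $m+1$ bad sites. If $\delta=0$, a path can wait at a good site forever. By (\ref{hk}), the expected time needed to cross $[1,N]$ is then at most $2Nh_m^*\leq e^s/4$. So $\pr^\omega(H([1,N],e^s))\geq\frac34$ when $\delta=0$. By continuity, for all small $\delta$ we have $h_N\leq e^s$ in each of these finitely many environments. For such $\delta$,
\[
f(s)\leq Np^{m+1}\leq e^{-xs},\qquad\mbox{where }x=(1-2\varepsilon)\log(1/p)/\gamma .
\]
By (\ref{finite}), $\liminf_{\delta\downarrow0}\kappa\geq x-C_1(1+x)s^{-1}\log s$. Let $s\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[proof of (ii)]
Let $y\geq1$. If an event depends on finitely many sites and is increasing in the set of bad sites, then its probability at density $p^y$ is at most the $y$th power of its probability at density $p$; see Theorem 2.38 of Grimmett \cite{G}. Apply this to the event in (\ref{kappadef}), with $a$ large enough for both densities. We obtain $\kappa(p^y)\geq y\,\kappa(p)$, which is the asserted monotonicity. The remaining claims follow because $0<\kappa<\infty$.
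\end{proof}

\end{document}
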